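\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}

\begin{document}

\title[Vertices and edges of 5-polytopes]{A short determination of the numbers of\\ vertices and edges of 5-polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The possible numbers of vertices and edges of a $5$-dimensional convex polytope were determined by Kusunoki and Murai and, independently, by Pineda-Villavicencio, Ugon and Yost. We give a short proof of their theorem. Apart from basic facts about polytopes, it uses only Gr\"unbaum's corresponding theorem in dimension $4$.
\end{abstract}

\maketitle

\section{Introduction}

A classical problem in convex geometry asks which face numbers a polytope can have. Let $f_i(P)$ denote the number of $i$-dimensional faces of a convex polytope $P$, and let $\mathcal E^d$ be the set of pairs $(f_0(P),f_1(P))$, where $P$ runs over all $d$-polytopes. Steinitz found $\mathcal E^3$, and Gr\"unbaum \cite[\S 10.4]{Gr} found $\mathcal E^4$. In the following statements $v$ and $e$ are positive integers.

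\begin{theorem}[Gr\"unbaum]\label{four}
A pair $(v,e)$ lies in $\mathcal E^4$ if and only if $2v\le e\le\binom v2$ and $(v,e)$ is none of $(6,12)$, $(7,14)$, $(8,17)$, $(10,20)$.
\end{theorem}

The next dimension was settled by Kusunoki and Murai \cite{KM} and by Pineda-Villavicencio, Ugon and Yost \cite{PUY2}.

\begin{theorem}\label{main}
A pair $(v,e)$ lies in $\mathcal E^5$ if and only if $\frac52v\le e\le\binom v2$ and $(v,e)$ belongs to neither of the sets
\[
L=\{(v,\lfloor\tfrac52v+1\rfloor):v\ge7\},\qquad G=\{(8,20),(9,25),(13,35)\}.
\]
\end{theorem}

The difficult part is to exclude $(9,25)$ and $(13,35)$. In \cite{KM}, the first pair is excluded by a theorem of \cite{PUY1}. The second requires an analysis of seven degree sequences, using the Upper and Lower Bound Theorems for spheres, shellings and $h$-vectors of balls, and the Lower Bound Theorem for pseudomanifolds with boundary. The proof in \cite{PUY2} requires, among other results, a classification of the $4$-polytopes with $10$ vertices and $21$ edges.

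In this paper we deduce Theorem \ref{main} from Theorem \ref{four} without any of these tools, and we treat the two difficult pairs together. An edge appears in the vertex figures at both of its ends, and comparing the two gives an inequality. This inequality excludes $L$, and shows that a polytope realizing a difficult pair has exactly five nonsimple vertices. Either these vertices form a pentagonal face, which forces $17$ vertices, or the hyperplane through them cuts the polytope into two simple polytopes, one of which cannot exist.

Several ideas come from earlier work. The constructions in Section 2 are essentially those of \cite{KM}. Applying Theorem \ref{four} to a vertex figure is dual to one step of \cite{KM}, and the two configurations above occur there in dual form. The excess degree was introduced and studied in \cite{PUY1,PUY2}. Closest to our argument is the work of Pineda-Villavicencio, Wang and Yost \cite{PWY}. They use vertex figures to count the nonsimple neighbours of a vertex, and our inequality \eqref{key} is a weighted form of that count. They also prove that, for $d\ge7$, a $d$-polytope of excess $d$ is glued from two simple polytopes along a simplex, and they point out that this is almost true for $d=5$. We therefore claim novelty only for the proof, and not for the structure it exhibits. For work on $\mathcal E^6$, see \cite{AA,Ki}.

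\section{Sufficiency}

The \emph{excess} of a vertex $u$ of a $d$-polytope $P$ is $\xi(u)=\deg u-d\ge0$, and $u$ is \emph{simple} if $\xi(u)=0$. The excess of $P$ is
\[
\xi(P)=\sum_u\xi(u)=2f_1(P)-df_0(P).
\]
We call $[f_0(P),\xi(P)]$ the \emph{type} of $P$. A $4$-polytope has even excess, and Theorem \ref{four} says that
\begin{equation}\label{forbidden}
\text{no $4$-polytope has type $[6,0]$, $[7,0]$, $[8,2]$ or $[10,0]$.}
\end{equation}
Call $[v,\xi]$ \emph{admissible} if
\[
v\ge6,\qquad 0\le\xi\le v(v-6),\qquad \xi\equiv v \pmod 2,\qquad \xi\ne1,2,
\]
and $[v,\xi]\ne[8,0],[9,5],[13,5]$. Theorem \ref{main} states that the types of $5$-polytopes are exactly the admissible ones.

\begin{theorem}\label{suff}
Every admissible $[v,\xi]$ is the type of a $5$-polytope.
\end{theorem}

\begin{proof}
Truncating a simple vertex of a $5$-polytope creates a simplex facet, adds four vertices and preserves the excess. The product of a triangle and a tetrahedron has type $[12,0]$. Truncating one of its vertices and attaching a low pyramid to the new facet gives type $[17,5]$. By Theorem \ref{four}, pyramids over $4$-polytopes give all admissible types with $\xi\ge v-6$, except $[11,5]$.

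For the remaining types we use induction on $v$. Each of them is $[10,0]$ or satisfies $v\ge11$ and $\xi<v-4$. As $[12,0]$ and $[17,5]$ have been dealt with, $[v-4,\xi]$ is admissible, so it is the type of a $5$-polytope. This polytope has a simple vertex because $\xi<v-4$, and we truncate it.
\end{proof}

\section{Necessity}

Let $P$ be a $5$-polytope. The \emph{vertex figure} $P/u$ is the section of $P$ by a hyperplane strictly separating the vertex $u$ from the other vertices. Its $k$-faces correspond to the $(k+1)$-faces of $P$ containing $u$. In particular, it is a $4$-polytope with $5+\xi(u)$ vertices.

An edge $uw$ of $P$ gives a vertex of $P/u$ and a vertex of $P/w$. The vertex figures at these two vertices have the same combinatorial type, denoted $P/uw$, since the faces of each correspond to the faces of $P$ containing $uw$. Hence the two vertices have the same excess, which we call $\xi(uw)$. A vertex of $P/w$ has at most $4+\xi(w)$ neighbours, so
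\[
\xi(uw)\le\xi(w),\qquad\text{while}\qquad \xi(P/u)=\sum_{w\text{ adjacent to }u}\xi(uw).
\]
Let $N$ be the set of nonsimple vertices of $P$. The edges $uw$ with $\xi(uw)>0$ thus form a graph $\Gamma$ on $N$. If $W$ is the component of $\Gamma$ containing $u$, then
\begin{equation}\label{key}
\xi(u)+\xi(P/u)\le\sum_{w\in W}\xi(w)\le\xi(P).
\end{equation}
This inequality excludes $L$ at once.

\begin{proposition}\label{gap}
The vertices of any component of $\Gamma$ have total excess at least $3$. In particular, $\xi(P)\ne1,2$.
\end{proposition}

\begin{proof}
Let $u\in N$. If $\xi(u)\le2$, then $P/u$ has $6$ or $7$ vertices, so $\xi(P/u)\ge2$ by \eqref{forbidden}. Thus the left side of \eqref{key} is always at least $3$.
\end{proof}

For the set $G$ we need three lemmas on small polytopes. Their content is known (compare \cite[\S 6.1]{Gr}, \cite[Theorem 7]{PUY1} and \cite[Lemma 2.19]{PUY2}), and we prove them directly.

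\begin{lemma}\label{twin}
Let $M$ be a set of $d+1$ vertices of a $d$-polytope $Q$. Suppose that, for two different $x\in M$, the set of neighbours of $x$ is $M\setminus\{x\}$. Then $Q$ is the simplex $\conv M$.
\end{lemma}

\begin{proof}
The cone spanned by the edges at $x$ contains $Q$. Hence $M$ is an affine basis, and all barycentric coordinates except possibly that of $x$ are nonnegative on $Q$. Apply this to both choices of $x$.
\end{proof}

The first assertion of the next lemma says that $(8,20)\notin\mathcal E^5$.

\begin{lemma}\label{simple}
No simple $5$-polytope has $8$ vertices, and no simple $5$-polytope with $12$ vertices has a simplex facet.
\end{lemma}

\begin{proof}
Let $Q$ be a simple $5$-polytope with $8$ or $12$ vertices. Choose a facet $T$, a simplex if possible, and a facet $F$ meeting $T$ in a $3$-face. If $F$ were a simplex, then $T$ would be one too, and Lemma \ref{twin}, applied to the six vertices of $T\cup F$, would make $Q$ a simplex. So $F$ is a simple $4$-polytope other than a simplex, and $f_0(F)\in\{8,9,11\}$ by \eqref{forbidden}. In particular, $f_0(Q)=12$.

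Exactly one edge leaves $F$ at each of its vertices. So the $r\le4$ vertices outside $F$ span
\[
\tfrac12\big(5r-(12-r)\big)=3r-6
\]
edges. As $r\ne2$, we get $r\in\{3,4\}$, and these $r$ vertices are pairwise adjacent. Each of them therefore has at most three neighbours in $F$. If $T$ were a simplex, its vertex outside $F$ would have four.
\end{proof}

\begin{lemma}\label{small}
Let $Q$ be a $4$-polytope.
\begin{itemize}
\item[(i)] If $Q$ has type $[6,2]$, then it is a twofold pyramid over a quadrilateral.
\item[(ii)] If $Q$ has type $[6,4]$, then its nonsimple vertices are pairwise adjacent and span a tetrahedron, which is the section of $Q$ by a hyperplane through its interior. Moreover, some vertex figure of $Q$ is a triangular bipyramid.
\item[(iii)] If $Q$ has type $[7,2]$, then it is a pyramid.
\end{itemize}
\end{lemma}

\begin{proof}
(i), (ii) Since $Q$ has $13$ or $14$ edges, it has two nonadjacent vertices $p,q$. The open segment $pq$ meets the convex hull $T$ of the other four vertices. As $\dim Q=4$, the set $T$ is a tetrahedron and the segment crosses $\aff T$ in a single point. Hence $Q\cap\aff T=T$. The crossing point lies in the relative interior of an edge of $T$, of a triangle of $T$, or of $T$ itself. Accordingly, $Q$ is a twofold pyramid over a quadrilateral, a pyramid over a triangular bipyramid, or a bipyramid over $T$. The first has $13$ edges. In the other two, $pq$ is the only missing edge, and the vertex figure at the apex of the pyramid, respectively at any vertex of $T$, is a triangular bipyramid.

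(iii) At most two vertices are nonsimple, so some edge has two simple ends. By Lemma \ref{twin}, one of the three $2$-faces containing this edge is not a triangle. If $Q$ is not a pyramid, the two facets containing that $2$-face have at most five vertices each, so they are pyramids over a common quadrilateral. Together they have six vertices and $12$ edges. The seventh vertex lies on at least four more edges, but $f_1(Q)=15$.
\end{proof}

Both remaining pairs, $(9,25)$ and $(13,35)$, have excess $5$.

\begin{lemma}\label{five}
If $\xi(P)=5$, then $N$ consists of five vertices of degree $6$.
\end{lemma}

\begin{proof}
By Proposition \ref{gap}, the graph $\Gamma$ is connected.

Suppose that $\xi(u)\ge3$. Since $P/u$ does not have type $[8,2]$, inequality \eqref{key} gives $\xi(P/u)=0$. So $u$ is isolated in $\Gamma$, whence $N=\{u\}$. Then $P/u$ has type $[10,0]$, contrary to \eqref{forbidden}.

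Suppose that $\xi(u)=2$. By \eqref{forbidden} and \eqref{key}, $P/u$ has type $[7,2]$, so it is a pyramid by Lemma \ref{small}(iii). Its apex corresponds to an edge $uw$ with $\xi(uw)=2$. Then $\xi(w)=2$, so $P/w$ also has type $[7,2]$. The edge $uw$ accounts for the whole excess of both vertex figures, and is therefore a component of $\Gamma$. This gives $\xi(P)=4$, a contradiction.
\end{proof}

The next result completes the proof of Theorem \ref{main}.

\begin{theorem}\label{last}
Neither $(9,25)$ nor $(13,35)$ lies in $\mathcal E^5$.
\end{theorem}

\begin{proof}
Suppose that $\xi(P)=5$ and $f_0(P)\in\{9,13\}$. By Lemma \ref{five}, \eqref{forbidden} and \eqref{key}, the vertex figure at each of the five vertices of $N$ has type $[6,2]$ or $[6,4]$.

\smallskip
\emph{Case 1: all five have type $[6,2]$.}
Every edge of $\Gamma$ has excess $1$, so $\Gamma$ is $2$-regular and hence a $5$-cycle. In a twofold pyramid over a quadrilateral, the edge joining the two apices lies in four triangles. So, by Lemma \ref{small}(i), some $2$-face $S$ of $P$ lies in four $3$-faces $K_1,\dots,K_4$. Any two of these meet exactly in $S$. Each edge of $S$ lies in $S$ and in one further $2$-face of each $K_i$, and so has positive excess. Thus the boundary of $S$ is $\Gamma$, and $S$ is a pentagon with vertex set $N$.

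At each vertex of $S$, four edges leave $S$. Each $K_i$ contains at least one of them, and hence exactly one. The vertices of $K_i$ outside $S$ are simple in $P$, so $K_i$ is a simple $3$-polytope. Having a pentagonal facet, it has at least six facets, and Euler's relation gives $f_0(K_i)=2f_2(K_i)-4\ge8$. Therefore $f_0(P)\ge5+4\cdot3=17$, a contradiction.

\smallskip
\emph{Case 2: some $P/u$ has type $[6,4]$.}
The four nonsimple vertices of $P/u$ lie on edges from $u$ to the other four points of $N$. By Lemma \ref{small}(ii), $H=\aff N$ is a hyperplane through the interior of $P$, and the vertex figure of $P\cap H$ at $u$ is a tetrahedron. So the set of neighbours of $u$ in $P\cap H$ is $N\setminus\{u\}$.

By the same lemma, $P/uw$ is a triangular bipyramid for some $w\in N\setminus\{u\}$. All vertex figures of a twofold pyramid are pyramids, so $P/w$ cannot have type $[6,2]$. The previous paragraph therefore applies to $w$ as well, and Lemma \ref{twin} gives
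\[
P\cap H=\conv N.
\]

Let $x,y\in N\setminus\{u\}$ be distinct. The edges $ux$ and $uy$ give adjacent vertices of $P/u$, so they span a $2$-face of $P$. This face lies in the simplex $P\cap H$, so it is the triangle $uxy$, and $xy$ is an edge of $P$. Thus each vertex of $N$ has four of its six edges in $H$. Since $H$ meets the interior of $P$, each such vertex also has an edge on each side of $H$, and hence exactly one.

It follows that $H$ cuts $P$ into two simple $5$-polytopes with the common simplex facet $\conv N$. Their numbers of vertices are even, are at least $6$, and add up to $f_0(P)+5\in\{14,18\}$. So one of these numbers is $8$ or $12$, contrary to Lemma \ref{simple}.
\end{proof}

\end{document}
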